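\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\ev}{\mathtt{eval}}
\newcommand{\cst}{\mathsf{c}}

\begin{document}
\title{The Overhead of Optimal Reduction\\ in the Untyped $\lambda$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the work done by Lamping-style optimal reduction with the length of ordinary $\beta$-reductions, on arbitrary untyped terms. Lazy evaluation of sharing graphs, bookkeeping included, is polynomial in the sizes of input and output and in the number of steps of any closed reduction. Call-by-name, call-by-value and leftmost-outermost reduction are all closed. Against unrestricted reductions the overhead is at most exponential, and this is attained: some terms reach a constant in $O(k)$ steps, through terms of size $O(k)$, and yet require $\Omega(2^k)$ interactions even if bookkeeping is free. The proofs assign a token to each variable occurrence and measure how its signature grows along a $\beta$-reduction.
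\end{abstract}

\section{Introduction}
Is optimal reduction efficient? Can the machinery that avoids duplicating $\beta$-steps cost much more than the steps it saves? Sharing graphs~\cite{Lamping,GAL,AG} fire each of L\'evy's families of redexes~\cite{Levy} only once. Most of their interactions, however, are not $\beta$-steps. Some move \emph{fans}, which duplicate the graph one node at a time. Others do the \emph{bookkeeping} that tells fans apart.

The number of these interactions has no elementary bound in the number of families~\cite{AM,ACM}. This does not answer our questions, because the terms that prove it are hard for every evaluator. One has to compare sharing graphs with other ways of evaluating the same term. Guerrini and Solieri~\cite{GS} did so for elementary and light linear logic, where no bookkeeping is needed. The untyped case was left open. Asperti's survey~\cite{Asperti} describes the expectation that sharing graphs do only the duplication that is necessary. It reports that, apart from careless bookkeeping, no counterexample to their efficiency was known.

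In this paper we settle the comparison, up to polynomials, taking as yardstick the number of ordinary $\beta$-steps. This is a demanding yardstick, since $\ell$ steps may build a term of size exponential in $\ell$.

Our starting point is the multitoken machine of Dal Lago, Faggian, Valiron and Yoshimizu~\cite{DFVY}. There, every dereliction sends out a token, and the signature with which the token reaches a box identifies a copy of that box. Tokens are transported along closed surface reduction, and counting them turns termination of the machine into termination of rewriting. We use this idea in the opposite direction, and we measure the \emph{sizes} of signatures. A bound on rewriting then becomes a bound on interaction.

\subsection*{Contributions}
Let a term of size $n$ reduce in $\ell$ steps to a normal form of size $m$.
\begin{itemize}
\item \emph{Efficiency Against the Usual Strategies.} If the reduction is closed, lazy evaluation of the sharing graph takes $O((\ell^2+m^3)(\ell+1)^2n^2)$ interactions (Theorem~\ref{th:closed}). This includes all bookkeeping, with no optimization.
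\item \emph{Efficiency Without Erasure.} For $\lambda I$-terms and \emph{any} reduction, there are $O((\ell+m)^7)$ interactions besides bookkeeping (Theorem~\ref{th:I}).
\item \emph{A Counterexample in General.} Duplication alone can make optimal reduction exponentially slower than plain rewriting of syntax trees (Theorem~\ref{th:lower}). One exponential is also the worst case (Corollary~\ref{cor:exp}).
\item \emph{A Counting Technique.} All the upper bounds come from one transfer theorem (Theorem~\ref{th:transfer}), whose parameter can be computed on $\lambda$-terms alone.
\end{itemize}

\subsection*{Related Work}
The closest result is that of Guerrini and Solieri~\cite{GS}. In elementary and light logic, they bound a shared reduction quadratically by the cost of a proof-net reduction that simulates it. Our exponents are larger. On the other hand we need no types, we count bookkeeping, and the competing strategy is chosen independently and pays nothing for copying. Baillot, Coppola and Dal Lago~\cite{BCD} had shown that sharing graphs respect the complexity bounds of these logics.

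Bookkeeping nodes are known to accumulate exponentially on some easy terms~\cite{LM96,AC}. Theorem~\ref{th:closed} shows that, under lazy evaluation and for small outputs, this happens only where all closed strategies are exponential too. Lawall and Mairson also showed that fan interactions can exponentially outnumber family reductions~\cite{LM96}, and they bounded fan interactions by a polynomial in the number of distinct L\'evy labels generated~\cite{LM97}. The idea of charging interactions to labels is theirs. We charge them to polynomially many labels of an unrelated reduction.

Reading labels as paths is due to Asperti and Laneve~\cite{AL}; see also~\cite{ADLR}. Contexts come from~\cite{GAL}, and Lemma~\ref{lem:addr} is a form of their classical transparency property~\cite{AG}. Dal Lago~\cite{DL} used copies of boxes, counted by tokens, to measure cut elimination. Closed reduction was studied as an evaluation technique in~\cite{FMS}.

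\section{On Tokens and the Price of Sharing}
Lazy evaluation fires only interactions lying on the path that a token follows from the root to the result. The length of this path is thus an upper bound, but a poor one. On $I\,I\cdots I$, where $I=\lambda x.x$, it is exponential in the number of head steps~\cite{ADV}. The reason is that each $\beta$-step uses the path between its application and its abstraction twice, once in each direction.

A repeated subpath, however, is reduced only once in the graph. What costs is joining subpaths that are already reduced, and this cost is at most quadratic in their reduced lengths. These lengths are in turn bounded by the sizes of the stacks of signatures at the two ends.

How large can signatures be? When $Q$ is substituted for an occurrence $o$, every node of that copy of $Q$ records the signature of the token of $o$. If $Q$ is closed, the signatures delivered by its own variables keep their sizes. Stacks then grow by at most $n$ per step.

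If $Q$ has a free variable, the signature of that variable grows as well. Take $F=\lambda x.(\lambda y.\lambda z.y)\,x\,x$. It reduces to the identity, but the surviving $x$ lies behind a fan. The term $(\lambda f.\lambda x.f(fx))F$ also reduces to the identity, now with two fans. Iterating $k$ times produces a chain of $2^k$ fans that is invisible in the terms. Section~\ref{sec:gap} refines this example so that garbage collection does not help.

\section{Graphs, Paths and Tokens}
This section has four parts. We first recall \emph{sharing graphs}. We then associate to each \emph{path} the set of interactions it requires. Next we transport paths and \emph{tokens} along a $\beta$-reduction. Finally we \emph{count}.

Terms are untyped, may contain inert constants, and are closed unless they are subterms. The size of a term is the number of nodes of its syntax tree. The \emph{spine} of a head normal form $\lambda x_1\ldots x_s.y\,Q_1\cdots Q_r$ consists of the $s$ abstractions, the $r$ applications and the head $y$, a variable or a constant. A normal form is a tree of spines.

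\subsection{Graphs and Their Evaluation}
\subsubsection{Graphs}
We use the graphs of~\cite[Ch.~3]{AG}. Each node has a principal port. The \emph{multiplicative} nodes $\lambda$ and $@$ have auxiliary ports $0$ and $1$. The \emph{control} nodes carry an index in $\mathbb N$. They are \emph{fans}, with auxiliary ports $0$ and $1$, and \emph{brackets} and \emph{croissants}, with a single auxiliary port $0$.

The graph $[M]$ is built on the syntax tree of $M$. An application has port $0$ towards its parent, its principal port towards its function, and port $1$ towards its argument. An abstraction has its principal port towards its parent and port $0$ towards its body.

The \emph{level} of a subterm is the number of arguments in which it lies. A variable occurrence of level $i$ becomes a croissant of index $i$, from which a wire runs back to port $1$ of its binder. The wire crosses a bracket of index $j$ when it leaves the argument of an application of level $j$. If the variable is free on both sides of that application, the two wires are then merged by a fan of index $j$. All these control nodes have their principal port towards the binder. The root, the occurrences of constants and the unused ports $1$ of abstractions give the \emph{free ports} of $[M]$.

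\subsubsection{Interactions}
Two nodes $a,b$ joined by their principal ports form an \emph{active pair}. There are two rules.
\begin{itemize}
\item They \emph{annihilate} if they are a $\lambda$ and an $@$, or control nodes of the same kind and index. Both disappear, and the wires at equally numbered ports are joined.
\item They \emph{commute} if $a$ is a control node and $b$ is multiplicative or has a larger index. A copy $b_p$ of $b$ is attached, by its principal port, to the wire at each auxiliary port $p$ of $a$. Symmetrically we get copies $a_q$. Port $q$ of $b_p$ is joined to port $p$ of $a_q$. The index of $b$, if any, changes by $0$, $+1$ or $-1$ according to whether $a$ is a fan, a bracket or a croissant.
\end{itemize}
We omit the customary indices on multiplicative nodes, which have no effect on the indices of control nodes. An interaction is \emph{bookkeeping} if it involves a bracket or a croissant, and \emph{proper} otherwise. The proper interactions make up Lamping's abstract algorithm.

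\subsubsection{Paths and Contexts}
A \emph{path} crosses each node between its principal port and an auxiliary one. We write it as a word. The \emph{producer} $a^p$ enters $a$ by the auxiliary port $p$, and the \emph{consumer} $\bar a^p$ leaves $a$ by $p$. The reverse $W^{-1}$ of a word reverses the order and exchanges $a^p$ with $\bar a^p$.

\emph{Signatures} are given by
\[
s::=\star\mid\xi\mid\square\mid 0(s)\mid 1(s)\mid\langle s,s\rangle,
\]
where $\xi$ ranges over parameters. The last four forms are the \emph{constructors}. A \emph{context} is an infinite sequence $s_0s_1\cdots$ of signatures. A control producer of index $i$ acts on contexts as follows:
\begin{itemize}
\item a fan entered by $p$ replaces $s_i$ with $p(s_i)$;
\item a bracket replaces $s_is_{i+1}$ with $\langle s_i,s_{i+1}\rangle$;
\item a croissant inserts $\square$ before $s_i$.
\end{itemize}
Consumers act as the partial inverses, and multiplicative letters act trivially. Every word, read from left to right, is thus a partial injection. If it maps $C$ to $C'$, it maps $C\theta$ to $C'\theta$ for every substitution $\theta$ of signatures for parameters.

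\subsubsection{Lazy Evaluation}
We use the usual demand-driven strategy. The call $\ev(e,C)$ walks from the port $e$, updating the context $C$. As long as it enters nodes by their principal ports, it leaves a $\lambda$ by port $0$, and a control node by the unique port that the context allows. From the first node entered by an auxiliary port onwards, it leaves every node by its principal port. If it then runs into another principal port, it fires that active pair and starts again from $e$ and $C$. If it reaches a free port, it stops.

\emph{Head evaluation} is $\ev(\mathrm{root},\star^\omega)$. \emph{Full evaluation} continues recursively. Consider each application that the last walk met before first entering a $\lambda$ by an auxiliary port. Full evaluation is called on port $1$ of this application, with the context that the walk had there.

\subsection{The Interactions of a Path}
Give each node of $[M]$ its own \emph{identity}. In a commutation, give $b_p$ the identity $(b,a,p)$ and $a_q$ the identity $(a,b,q)$. A node takes part in at most one interaction. Hence, along any graph reduction, no identity is created twice and no pair of identities is fired twice.

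Words rewrite in the same way as graphs:
\[
\begin{array}{ll}
a^p\,\bar b^p\to\epsilon&\text{if $a,b$ annihilate},\\[2pt]
a^p\,\bar b^q\to\bar b_p^{\,q}\,a_q^p&\text{if $a,b$ commute}.
\end{array}
\]
Any other producer followed by a consumer is a \emph{clash}. Word rewriting terminates, and its redexes never overlap. So all maximal rewritings of $W$ reach the same word $\nf(W)$, by the same steps up to order. Let $\mathcal I(W)$ be the \emph{set} of unordered pairs of identities that occur in these steps. Clearly $\mathcal I(W^{-1})=\mathcal I(W)$.

Both rules preserve the action on contexts. For commutation, the change of index is exactly the shift of positions caused by the node of smaller index. A clash of control letters asks for two different constructors at one position, so its action is empty.

Call $W$ \emph{regular} if it is defined on some context and its multiplicative letters, taken alone, rewrite to consumers followed by producers. Regularity is preserved by rewriting. It excludes clashes, because a control letter always commutes with a multiplicative one. The normal form of a regular word thus consists of consumers followed by producers.

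\begin{lemma}[Residuals]\label{lem:res}
Let $\pi$ be a regular path between free ports of $[M]$, and let $[M]$ reduce to $G$. Then $\pi$ rewrites to a path $\pi'$ between the same ports of $G$, its \emph{residual}. Every active pair on $\pi'$ belongs to $\mathcal I(\pi)$. If $\pi'$ is normal, every pair in $\mathcal I(\pi)$ has been fired.
\end{lemma}
\begin{proof}
When $a,b$ are fired, each passage over their common edge is a factor $a^p\bar b^q$ or $b^q\bar a^p$. It is not a clash. Rewriting all such factors gives a path of the new graph. The last two claims follow by extending the rewriting from $\pi$ to $\pi'$ to a maximal one.
\end{proof}

\begin{lemma}[Joining]\label{lem:join}
Let $W=W_1\cdots W_r$ and $L=\sum_i|\nf(W_i)|$. At most $L^2$ pairs of $\mathcal I(W)$ lie outside $\bigcup_i\mathcal I(W_i)$. For proper pairs, brackets and croissants may be left out of $L$.
\end{lemma}
\begin{proof}
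Normalize the factors first, and then follow each remaining letter through its commutations. Two letters meet at most once, since they then vanish or have passed each other.
\end{proof}

\subsection{Tokens Along a $\beta$-Reduction}
Fix any reduction $\rho:M=M_0\to\cdots\to M_\ell$. Each application or abstraction of $M_i$ descends from a node of $[M]$, whose letters we use for it.

\subsubsection{Labels}
We give each node $v$ of the syntax tree of $M_i$ a path $\lab(v)$ of $[M]$. It stands for the edge from the parent of $v$, or from the root, to $v$. If $v$ is a variable occurrence, the path continues to port $1$ of the binder.

In $M_0$, a variable occurrence is labelled by the producers on its wire, and all other labels are empty. Suppose that a step fires $(\lambda x.P)Q$. Let $r$, $w$ and $t$ be the labels of the application, of the abstraction and of the root of $Q$. First prefix the label of the root of $P$ with
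\begin{equation}\label{eq:body}
r\;@^0\;w\;\bar\lambda^0 .
\end{equation}
Then replace each occurrence $o$ of $x$ by a copy of $Q$ whose root is labelled
\begin{equation}\label{eq:arg}
\lab(o)\;\lambda^1\;w^{-1}\;\bar @^1\;t .
\end{equation}
All other labels are inherited. By induction, the multiplicative letters of each label rewrite to $\epsilon$.

\subsubsection{Stacks}
Associate a parameter $\xi_u$ to each application $u$ of $M_i$.

\begin{lemma}[Transport]\label{lem:addr}
Each node $v$ of $M_i$ has a finite sequence of signatures $A(v)$, its \emph{stack}, with these properties.
\begin{enumerate}
\item The parameter $\xi_u$ occurs only in stacks of nodes inside the argument of $u$.
\item For every context $\tau$, $\lab(v)$ maps $B\tau$ to $A(v)\tau$. Here $B$ is empty if $v$ is the root, $B=A(u)\xi_u$ if $v$ is the argument of $u$, and $B=A(u)$ if $v$ is any other child of $u$.
\item If $o$ is an occurrence bound by $u$, then $A(o)=A(u)s_o$ for a signature $s_o$.
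\end{enumerate}
\end{lemma}
\begin{proof}
In $M_0$, a node other than a variable receives $\xi_{u_1}\cdots\xi_{u_j}$, where $u_1,\ldots,u_j$ are the applications in whose arguments it lies, outermost first. At a variable occurrence, the croissant appends $\square$ to this sequence. Each fan on the wire modifies the last entry, and each bracket merges the last two. The token therefore reaches its binder $u$ with a sequence $A(u)s_o$, which we take as $A(o)$.

Now fire $(\lambda x.P)Q$, and write $@$ and $\lambda$ for the two nodes of the redex. In the copy of $Q$ that replaces $o$, rename the parameters of the applications of $Q$ after their copies, and substitute $s_o$ for $\xi_@$. Keep all other stacks.

Property 1 persists, because the parameters of $s_o$ belong to applications whose arguments contain $o$. The prefix~\eqref{eq:body} composes the actions of consecutive edges, so it respects property 2. In~\eqref{eq:arg}, the context after $\lab(o)$ evolves as
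\[
A(\lambda)s_o\tau\;\overset{w^{-1}}{\longmapsto}\;A(@)s_o\tau
\;\overset{t}{\longmapsto}\;A(Q)[s_o/\xi_@]\,\tau .
\]
Inside the copy, properties 2 and 3 are stable under substitution. For a variable bound outside $Q$, property 1 shows that the substitution does not affect the stack of the binder.
\end{proof}

In the terminology of~\cite{DFVY}, $A(v)$ plays the role of a box stack. The signature $s_o$ is the one with which the dereliction token of $o$ selects its copy of the argument.

\subsubsection{Weights}
Let $h(v)$ be the number of constructors in $A(v)$, and $g(o)$ the number in $s_o$. Thus $g(o)=h(o)-h(u)\geq0$, where $u$ binds $o$. The \emph{fan weights} $h_f$ and $g_f$ count only the constructors $0(\cdot)$ and $1(\cdot)$.

\begin{lemma}[Weights]\label{lem:weights}
The following statements hold. They also hold for fan weights, if brackets and croissants are ignored.
\begin{enumerate}
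\item In $M_0$, $h(o)=g(o)$ is the number of control nodes on the wire of $o$, and is at most the size of $M$. Other nodes have weight $0$.
\item A $\beta$-step adds $g(o)$ to $h(v)$ for each node $v$ of the copy of the argument placed at $o$. All other nodes keep their value of $h$.
\item If $u$ is the parent of $v$, then $|\nf(\lab(v))|\leq h(u)+h(v)$. At the root, read $h(u)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The wire of $o$ has one croissant, and at most two nodes for each application above $o$. Each such application also has a second subtree. This gives 1.

Let $R(v)$ be the concatenation of the labels from the root down to $v$. Substitute $\star$ for all parameters. By Lemma~\ref{lem:addr}, $R(v)$ maps $\star^\omega$ to $A(v)\star^\omega$. A control producer adds one constructor and a control consumer removes one. So $h(v)$ is the \emph{balance} of $R(v)$: its number of control producers minus its number of control consumers.

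By~\eqref{eq:arg}, the balance at the copy of a node $v$ of $Q$ is
\[
h(o)-\bigl(h(\lambda)-h(@)\bigr)+\bigl(h(v)-h(@)\bigr)=h(v)+g(o).
\]
For other nodes, the control letters of $R(v)$ do not change. This gives 2.

The word $R(v)$ is regular, and no control consumer is defined on $\star^\omega$. Hence $\nf(R(v))$ consists of exactly $h(v)$ control producers. Write $\nf(\lab(v))=CP$, with consumers $C$ and producers $P$. In $\nf(R(u))\,CP$, all letters of $C$ must be annihilated, so $|C|\leq h(u)$. The letters of $P$ are never touched, so $|P|\leq h(v)$.
\end{proof}

Item 2 has a consequence that we will use repeatedly:
\begin{itemize}
\item[$(*)$] If $z$ is a \emph{free} occurrence in the argument, its copy at $o$ has $g$-weight $g(z)+g(o)$. Every other occurrence keeps its $g$-weight. The same holds for $g_f$.
\end{itemize}
Let $d(\rho)$ and $d_f(\rho)$ be the largest values of $h$ and $h_f$ over all nodes of $M_0,\ldots,M_\ell$.

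\subsection{From $\beta$-Steps to Interactions}
Assume now that $N=M_\ell$ is a normal form of size $m$. For head evaluation it suffices that $N$ be a head normal form. In that case we consider only its top spine, and $m$ is the number of nodes of that spine.

Regard the edge to a variable leaf of $N$ as leading to port $1$ of its binder. A walk in $N$ then gives a path of $[M]$: replace each edge by its label, reversed when going up, and each node crossed by its letter.

For an application or abstraction $u$ on a spine, the \emph{tail} $T(u)$ starts from the principal port of $u$ and leaves each further node by its principal port. It descends the applications of a spine and jumps from the head to its binder. It then climbs abstractions, enters an application of the enclosing spine by port $1$, and so on. It crosses each node at most once, always as a producer, and ends at the root or at a constant.

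Each spine $\sigma$ determines a path $\pi_\sigma$ between free ports. If $\sigma$ is the top spine, the path starts at the root. If $\sigma$ is the argument of $u$, it starts with $T(u)^{-1}\bar u^1$. It then goes down $\sigma$ to the head. If the head is bound by $v$, it ends with $v^1T(v)$.

\begin{lemma}[Lazy Evaluation]\label{lem:lazy}
The paths $\pi_\sigma$ are regular. Lazy evaluation of $[M]$ terminates, and fires exactly the pairs in $\bigcup_\sigma\mathcal I(\pi_\sigma)$.
\end{lemma}
The proof, which checks that each call of $\ev$ walks along a residual of some $\pi_\sigma$, is in the Appendix. By Lemma~\ref{lem:res}, every reduction of $[M]$ to a normal graph fires all these pairs. The lazy count is thus a lower bound for every such reduction.

\begin{theorem}[Transfer]\label{th:transfer}
Lazy evaluation of $[M]$ performs $O((\ell^2+m^3)(d(\rho)+1)^2)$ interactions. Of these, $O((\ell^2+m^3)(d_f(\rho)+1)^2)$ are proper.
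\end{theorem}
\begin{proof}
We mark nodes backwards along $\rho$. In $N$, mark the $m$ nodes of the spines under consideration. By~\eqref{eq:body} and~\eqref{eq:arg}, a label of $M_{i+1}$ uses at most one label of $M_i$ other than $r,w,t$. Mark in $M_i$ the three nodes labelled $r,w,t$, and this one further node for each marked node of $M_{i+1}$. No term has more than $m+3\ell$ marked nodes.

Let $J_i$ be the union of the sets $\mathcal I(\lab(v))$ over the marked nodes of $M_i$, and put $d=d(\rho)$. Initial labels contain only producers, so $J_0$ is empty. A marked label of $M_{i+1}$ consists of at most five marked labels of $M_i$, possibly reversed, and four more letters. The extreme case is $P=x$. By Lemmas~\ref{lem:join} and~\ref{lem:weights},
\[
|J_{i+1}|\leq|J_i|+(m+3\ell)(10d+4)^2 .
\]
There are at most $m$ paths $\pi_\sigma$. Each consists of at most $3m$ marked labels of $N$, possibly reversed, and at most $3m$ more letters. Therefore
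\[
\Bigl|\bigcup_\sigma\mathcal I(\pi_\sigma)\Bigr|
\leq\ell(m+3\ell)(10d+4)^2+9m^3(2d+1)^2 .
\]
Lemma~\ref{lem:lazy} concludes. For proper interactions, repeat the count with fan weights.
\end{proof}

Call $\rho$ \emph{closed} if, whenever it fires $(\lambda x.P)Q$, no abstraction binding a free variable of $Q$ has a residual that is fired later in $\rho$. Such variables behave as constants.

Every reduction that stays outside abstractions is closed. This covers call-by-name and call-by-value. Head and leftmost-outermost reductions are closed too, because an abstraction enclosing their redex never becomes part of a redex.

\begin{theorem}[Efficiency]\label{th:closed}
Let $M$ have size $n$, and a closed reduction of length $\ell$ to a normal form of size $m$. Then full evaluation of $[M]$ performs
\[
O\bigl((\ell^2+m^3)(\ell+1)^2n^2\bigr)
\]
interactions, bookkeeping included. The same holds for head evaluation, with a head normal form whose spine has $m$ nodes.
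\end{theorem}
\begin{proof}
Call an abstraction \emph{live} if it or one of its residuals is fired in the rest of $\rho$. The ancestor of a live abstraction is live. A live abstraction never binds a free variable of the argument being substituted. By $(*)$, the occurrences it binds retain their initial weight $g\leq n$. Each step thus increases $h$ by at most $n$, and $d(\rho)\leq(\ell+1)n$. Apply Theorem~\ref{th:transfer}.
\end{proof}

The running time is polynomial as well. The initial graph has $O(n^2)$ nodes. An interaction adds at most two nodes and raises the largest index by at most one. A walk of $\ev$ crosses a node at most once as a consumer and once as a producer.

\section{Beyond Closed Reductions}
By Lemma~\ref{lem:weights}, any step at most doubles the largest weight. So $d(\rho)\leq2^\ell n$, and Theorem~\ref{th:transfer} gives a general bound.

\begin{corollary}\label{cor:exp}
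If a term of size $n$ has any reduction of length $\ell$ to a normal form of size $m$, its lazy evaluation performs $O((\ell^2+m^3)4^\ell n^2)$ interactions.
\end{corollary}

For bookkeeping, an exponential is known to be unavoidable with these graphs~\cite{LM96,AC}. The question is what happens to proper interactions.

\subsection{Terms Without Erasure}
In a \emph{$\lambda I$-term}, every abstraction binds at least one occurrence. Reducts of $\lambda I$-terms are $\lambda I$-terms.

\begin{theorem}\label{th:I}
If a $\lambda I$-term has any reduction of length $\ell$ to a normal form of size $m$, its lazy evaluation performs $O((\ell+m)^7)$ proper interactions.
\end{theorem}
\begin{proof}
Let $\#o$ be the number of occurrences that share the binder of $o$. We claim that $g_f(o)\leq\#o-1$ throughout the reduction. Initially, the fans of a variable form a binary tree with $\#o$ leaves.

Consider a step that makes $c\geq1$ copies of its argument. It decreases no $\#z$. If $z$ is free in the argument, then $\#z$ grows by at least $c-1$. By $(*)$ and the induction hypothesis, $g_f(z)$ grows by at most $c-1$. This proves the claim.

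A step decreases the number of applications by at most one. Hence every $M_i$ has at most $\ell+m$ applications, and at most $\ell+m+1$ leaves. It follows that $g_f\leq\ell+m$ and $d_f(\rho)\leq(\ell+1)(\ell+m)$. Apply Theorem~\ref{th:transfer}.
\end{proof}

\subsection{An Exponential Gap}\label{sec:gap}
For closed terms $E$ and $J$, define
\begin{align*}
F_0&=\lambda x\kappa.\,\kappa\,x\,x,\qquad F_{i+1}=D\,F_i,\\
D&=\lambda fx\kappa.\,f\,x\,\bigl(\lambda yj.\,f\,y\,(\lambda zj'.\,\kappa\,z\,(J\,j\,j'))\bigr),\\
X_k(E,J)&=F_k\,E\,(\lambda yj.\,y\,j).
\end{align*}
The function $F_0$ passes on two copies of its argument. The term $D$ composes such a function with itself along the first copy, and combines the spare copies with $J$. For a constant $\cst$, put
\[
U_k=X_k(\lambda e.\cst,\;\lambda jj'.\cst),\qquad V_k=X_k(\cst,\cst).
\]
Both terms have size $O(k)$, and $V_k$ is a $\lambda I$-term.

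Say that a graph \emph{shows its head} if a path of producers leads from its root to a free port. For $U_k$ and $V_k$, this is where head evaluation stops. Every normal graph reachable from them also shows its head.

\begin{theorem}[Inefficiency]\label{th:lower}\mbox{}
\begin{enumerate}
\item $U_k$ reduces to $\cst$ in $11k+5$ steps, through terms of size $O(k)$. The term $V_k$ reaches a head normal form $\cst\,T$ in $9k+4$ steps.
\item Every reduction of $[U_k]$ or $[V_k]$ to a graph that shows its head has at least $2^{k-1}-O(k)$ proper interactions.
\item Lazy evaluation of $[U_k]$ performs at least $2^k$ proper interactions before it fires any $\beta$-redex that discards its argument.
\end{enumerate}
\end{theorem}
\begin{proof}
We reduce $F_0,F_1,\ldots$ from the inside out, to terms $G_i=\lambda x\kappa.\kappa\,x\,T_i$, with $T_0=x$. The passage from $i$ to $i+1$ is
\begin{align*}
D\,G_i\to{}&\lambda x\kappa.\,G_i\,x\,(\lambda yj.\,G_i\,y\,(\lambda zj'.\kappa z(Jjj')))\\
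\to^4{}&\lambda x\kappa.\,G_i\,x\,(\lambda zj'.\kappa z(J\,T_i\,j'))\\
\to^4{}&\lambda x\kappa.\,\kappa\,x\,(J\,T_i\,T_i).
\end{align*}
For $V_k$, take $T_{i+1}=\cst\,T_i\,T_i$. For $U_k$, two more steps give $T_{i+1}=\cst$, so the $G_i$ have bounded size. Four steps lead from $G_k\,E\,(\lambda yj.yj)$ to $E\,T$, where $T=T_k[E/x]$. For $U_k$, one last step gives $\cst$. This proves 1.

Let $\gamma_i$ be the weight $g_f$ of the first argument $x$ of $\kappa$ in $G_i$. We have $\gamma_0=1$. Since $G_i$ is closed, both its copies retain this weight. In the displayed reduction, the variable $x$ of $D$ is substituted for that occurrence in the first copy, and later for that occurrence in the second copy. By $(*)$, $\gamma_{i+1}\geq2\gamma_i$. So all nodes of the head copy of $E$ in $E\,T$ have $h_f\geq2^k$.

The path $\pi$ of the top spine leads from the root to the head constant. Its balance in fans is the weight $h_f$ of that constant, hence at least $2^k$. Rewriting preserves this balance.

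Suppose that a reduct shows its head. A path has no choice to make at a producer, so the residual of $\pi$ is the path of producers from the root. This path repeats no node, since it would otherwise cycle. The graph therefore has at least $2^k$ fans. Initially there are $O(k)$. A proper interaction adds at most two, and bookkeeping adds none. This proves 2.

For 3, look at the last step of $U_k$. It gives $\pi=r\,@^0\,w\,\bar\lambda^0$, where $\lambda$ is the abstraction $\lambda e$. The occurrence of $\kappa$ in $G_i$ has $g_f=0$: this holds in $F_0$ and $D$, and $(*)$ only ever adds to it the weight of the previous $\kappa$. Hence the final application has $h_f=0$, and $w$ has fan balance at least $2^k$.

Before it is annihilated, the last letter of $\pi$ commutes with every producer of $\nf(w)$. The identity of the abstraction in that pair of $\mathcal I(\pi)$ thus records at least $2^k$ commutations with fans. All of them must have been fired for this node to exist.

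Finally, $\pi$ contains no other letter of an abstraction that binds nothing. Indeed, $\lambda e$ is fired only in the last step. The letters of the abstractions of $J$ enter only labels of copies of the $T_i$, all of which are discarded. By Lemma~\ref{lem:lazy}, lazy evaluation fires no other discarding redex.
\end{proof}

On $U_k$, then, even a rewriting engine that copies whole terms is exponentially faster than the abstract algorithm. Cheaper bookkeeping cannot help, because the theorem does not count it. Collecting discarded subterms does not rescue lazy evaluation either. In $U_k$, nothing is discarded until the exponential work is done, and in $V_k$ nothing is discarded under any strategy. There is no conflict with Theorem~\ref{th:I}, since the full normal form of $V_k$ has exponential size.

\section{Conclusions}
Optimal reduction is never more than polynomially slower than a closed strategy, even when the latter is charged one unit per $\beta$-step. Against arbitrary strategies its worst-case overhead is a single exponential, and duplication alone attains it. Both facts come from the growth of token signatures. A closed step adds a bounded amount to them, while substituting an open term under an abstraction that is later applied can double them.

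We have not tried to optimize the exponents. It remains open whether the quadratic bound of~\cite{GS} has an untyped counterpart, and whether local rules can keep the chains of fans in $V_k$ shared.

\appendix[Proof of Lemma~\ref{lem:lazy}]
\paragraph*{Regularity}
The multiplicative letters inside each label cancel one another. The remaining ones in $\pi_\sigma$ are, in order:
\begin{itemize}
\item the consumers of $T(u)^{-1}\bar u^1$, if $\sigma$ is the argument of $u$;
\item one $\bar\lambda^0$ for each abstraction of $\sigma$;
\item one $@^0$ for each application of $\sigma$;
\item the producers of $v^1T(v)$, if the head is bound by $v$.
\end{itemize}
These are consumers followed by producers. In particular, none of them is ever annihilated.

Next, $T(u)$ is defined on $A(u)\tau$ for every context $\tau$. This follows by induction on the number of edges of the tail. By Lemma~\ref{lem:addr}, its first label, read in the appropriate direction, is defined on $A(u)\tau$. If it leads to a node $u'$, it yields a context of the form $A(u')\tau'$. So $T(u)T(u)^{-1}$ fixes $A(u)\tau$.

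Let $\sigma_0,\ldots,\sigma_j=\sigma$ be the spines from the top one down to $\sigma$, and put $\Pi_\sigma=\pi_{\sigma_0}\cdots\pi_{\sigma_j}$. Consecutive factors have the forms
\begin{equation}\label{eq:mirror}
X\,u^0\,T\qquad\text{and}\qquad T^{-1}\,\bar u^1\,Y,
\end{equation}
with $T=T(u)$. Substitute $\star$ for all parameters and run $\Pi_\sigma$ on $\star^\omega$. By Lemma~\ref{lem:addr}, it reaches each such $u$ with the context $A(u)\star^\omega$. It returns from $TT^{-1}$ with the same context, which is the one required to enter the argument. Hence $\Pi_\sigma$ is defined on $\star^\omega$, and $\pi_\sigma$ is regular.

\paragraph*{Residuals}
Every graph interaction preserves the forms~\eqref{eq:mirror}, with a common node $u$ and a common word $T$. If the interaction does not involve $u$, it rewrites $T$ and $T^{-1}$ symmetrically. If it involves $u$, it is a commutation with the first node of $T=\bar a^qT_1$. At the displayed places it acts as
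\[
u^0\,\bar a^q\to\bar a_0^{\,q}\,u_q^0,\qquad
a^q\,\bar u^1\to\bar u_q^{\,1}\,a_1^q .
\]
The new common node is $u_q$, and the new common word is the residual of $T_1$. Since rewriting preserves actions, the concatenation of the residuals remains defined on $\star^\omega$.

Once a residual is normal, the principal port of each of its nodes faces a free port or an auxiliary port of another of its nodes. No later interaction touches these nodes.

\paragraph*{The Calls}
We show, by induction on depth, that there is one call of $\ev$ for each spine $\sigma$, and that it normalizes the residual of $\pi_\sigma$ by firing only pairs on that residual.

The first call starts at the beginning of $\pi_{\sigma_0}$, with the context $\star^\omega$. For any other call, the residual for the parent spine is already normal. By the list above, the applications selected by full evaluation are exactly the nodes $u$ of~\eqref{eq:mirror} for the children of that spine. The word $T$ now consists of producers, so $TT^{-1}$ acts as the identity. The call therefore starts at the beginning of $Y$, with the context that the residual of $\Pi_\sigma$ has there. The part $T^{-1}\bar u^1$ before it consists of consumers.

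In both cases the walk follows the residual. As long as it has met only consumers, these belong to the normal form. A multiplicative one is therefore $\bar\lambda^0$, and a control one uses the port that the context allows. After the first producer the walk has no choices.

So the walk either finds an active pair on the residual or reaches its end, in which case the residual is normal. Each pair found is not a clash and belongs to the finite set $\mathcal I(\pi_\sigma)$. No pair is fired twice, so the call terminates. By Lemma~\ref{lem:res}, all of $\mathcal I(\pi_\sigma)$ has then been fired.\hfill$\square$

\end{document}
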